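\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Det}{\mathrm{det}}

\title{Tensor rank of the determinant over fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract}

\medskip
We study the tensor rank of the $n\times n$ determinant over a field of characteristic $p>0$. For fixed $p$, the best known upper bounds grow like $p^n$. Our main result replaces the base $p$ by a constant multiple of its logarithm: for all $n$ and $p$ the rank is at most $(C\log p)^n$, where $C$ is an absolute constant. The bound comes from a general construction, which turns certain tensors invariant under the cyclic group of order $p$ into formulas for the determinant. We obtain such tensors of small rank from random partitions of a sphere.

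\section{Introduction}

Let $F$ be a field and let $X=(x_{ij})$ be an $n\times n$ matrix of variables. Consider expressions
\[ \det X=\sum_{k=1}^{r}\ell_{k,1}\ell_{k,2}\cdots\ell_{k,n}, \]
where $\ell_{k,i}$ is a linear form over $F$ in the $i$-th row of $X$. The least possible $r$ is called the \textbf{tensor rank of the determinant}, and we denote it by $R_F(\Det_n)$.

This number measures the size of set-multilinear circuits of depth three \cite{NW}, and it is a standard test case in the geometry of secant varieties \cite{Lan}. It is also connected with the Waring rank of the determinant \cite{HGJ,JT}, with periodic triangulations of Euclidean space \cite{AK}, and with the representation of antisymmetric functions \cite{WHL}.

The order of growth of $R_F(\Det_n)$ is an open problem in every characteristic other than $2$. Derksen \cite{Der} proved the lower bound $\binom{n}{\lfloor n/2\rfloor}$, by an argument that works over any field, and in characteristic zero he lowered the trivial upper bound $n!$ to $(5/6)^{\lfloor n/3\rfloor}n!$. Houston, Goucher and Johnston \cite{HGJ} showed that the rank never exceeds the $n$-th Bell number, which is $n^{n-o(n)}$.

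From now on $F$ has characteristic $p>0$. Then the rank grows only exponentially, and the problem is to find the base
\[ \gamma(F)=\limsup_{n\to\infty}R_F(\Det_n)^{1/n}. \]
For $p=2$ the determinant is the permanent, and Ryser's formula \cite{Rys} gives $\gamma(F)=2$. In general, it is proved in \cite{HGJ} that $R_F(\Det_n)$ is at most the number of families of fewer than $p$ disjoint subsets of $\{1,\dots,n\}$, each with at least two elements. For fixed $p$ this number is asymptotic to $p^n/(p-1)!$. For odd $p$, Ju, Choi and Kim \cite{JCK} recently lowered this bound by $2^{n-1}-n-1$, which does not affect the base. To our knowledge, the best upper estimate so far has therefore been $\gamma(F)\le p$.

We show that the dependence on $p$ is at most logarithmic. Let $G$ be the group of $p$-th roots of unity, generated by $\zeta$, and let $I$ be the lattice of integer combinations $\sum_{g\in G}u_ge_g$ with $\sum u_g=0$. We first prove that, modulo $p$, the sign of a permutation can be read off from any $G$-invariant tensor $a\in I^{\otimes n}$ that is not of the form $\sum_{g}g\cdot t$. If $a$ has rank $r$, this gives $R_F(\Det_n)\le 2^nr^2$. We also prove that such a tensor arises from any $n$ equivariant labellings of a triangulated $(n-1)$-sphere on which $G$ acts freely and linearly.

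We refer to these two statements together as the Theorem on Signs. For example, the regular $p$-gon gives the tensor
\[ \sum_{g\in G}e_g\otimes(e_{\zeta g}-e_g)\in I\otimes I, \]
of rank $p-1$. Its tensor powers yield only $\gamma(F)\le 2(p-1)$. Spheres of dimension about $\log p$ do much better, and they lead to our main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every field $F$ of characteristic $p>0$ and every $n\ge1$,
\[ R_F(\Det_n)\le (C\log_2p)^n. \]
In particular, $\gamma(F)\le C\log_2p$.
\end{theorem}

The proof gives $C=2^{46}$, which we have not tried to optimize, so the theorem improves on \cite{HGJ,JCK} for large $p$. It does not determine $\gamma(F)$, and we do not know whether $\gamma(F)$ is bounded independently of $p$.

Several ingredients of the proof are known in other settings. Lemma \ref{swap} is an explicit form of the fact that the $(p-1)$-dimensional indecomposable representation of $G$ in characteristic $p$ becomes an odd line in the Verlinde category, see \cite{Ost}. The proof of Theorem \ref{second} is dimension shifting in group cohomology \cite{Bro}, carried out on chains. Avvakumov and Karasev \cite{AK} used the simplicial cup product to compare the rank of the determinant with the size of triangulations. Our random partitions are defined by exponential clocks, as in \cite{BNS}, and the use of random sampling to find a fundamental domain with small boundary follows \cite{KORW}.

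Section 2 collects the auxiliary facts. The Theorem on Signs is proved in Section 3. In Section 4 we construct the labellings, deduce Theorem \ref{main}, and give some consequences.

\section{Preliminaries}

\subsection{Notation}

Until Section 4.4, $p$ is an odd prime and $F$ is a field of characteristic $p$. Put $\zeta=e^{2\pi i/p}$ and $G=\langle\zeta\rangle$. Let $P$ be the free abelian group with basis $\{e_g:g\in G\}$, on which $G$ acts by $h\cdot e_g=e_{hg}$. The coordinates of $u\in P$ are denoted by $u_g$. We set
\[ \varepsilon(u)=\sum_{g\in G}u_g,\qquad I=\ker\varepsilon. \]
Tensor products are taken over $\Z$, and $G$ acts on them diagonally. For an element $t$ of a $G$-module we write
\[ Nt=\sum_{g\in G}g\cdot t. \]
The rank $R(a)$ of $a\in I^{\otimes n}$ is the least number of tensors $u_1\otimes\cdots\otimes u_n$, with $u_i\in I$, whose sum is $a$. For a permutation $\sigma$ of $\{1,\dots,n\}$, the linear map $a\mapsto a^\sigma$ is given by
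\[ (u_1\otimes\cdots\otimes u_n)^\sigma=u_{\sigma(1)}\otimes\cdots\otimes u_{\sigma(n)}. \]
It commutes with the action of $G$.

\subsection{Basic results about the lattice $I$}

Every $u\in I$ can be written as $u=\tilde u-\zeta\cdot\tilde u$, where $\tilde u\in P$ is unique up to adding a multiple of $\sum_ge_g$. Hence
\[ \beta(u,v)=\sum_{g\in G}\tilde u_gv_g \]
is a well-defined bilinear form on $I$. It need not be symmetric. We extend it to $I^{\otimes n}$ by $\beta(u_1\otimes\cdots\otimes u_n,v_1\otimes\cdots\otimes v_n)=\prod_i\beta(u_i,v_i)$.

\begin{lemma}\label{form}
The form $\beta$ on $I^{\otimes n}$ is $G$-invariant and unimodular.
\end{lemma}

\begin{proof}
It suffices to consider $n=1$. Invariance holds because $G$ is commutative. The map $u\mapsto\tilde u$ is an isomorphism from $I$ to $P/\Z\sum_ge_g$. Since $I$ is a direct summand of the abelian group $P$, with orthogonal complement $\Z\sum_ge_g$, the standard scalar product identifies this quotient with $\mathrm{Hom}(I,\Z)$.
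\end{proof}

\begin{definition}
A tensor $a\in I^{\otimes n}$ is \textbf{essential} if it is $G$-invariant and there is no $t\in I^{\otimes n}$ with $a=Nt$.
\end{definition}

\begin{lemma}\label{dual}
If $a\in I^{\otimes n}$ is essential, then there are $G$-invariant tensors $b,b'\in I^{\otimes n}$ such that neither $\beta(a,b)$ nor $\beta(b',a)$ is divisible by $p$.
\end{lemma}

\begin{proof}
The group $M=N(I^{\otimes n})$ is free abelian and contains $Na=pa$. As $a\notin M$, we have $Na\notin pM$. So there is a homomorphism $\psi:M\to\Z$ with $\psi(Na)\not\equiv0\pmod p$. The functional $\psi\circ N$ on $I^{\otimes n}$ is $G$-invariant. By Lemma \ref{form} it equals $\beta(\cdot,b)$ for a unique $b$, and $\beta(b',\cdot)$ for a unique $b'$. By uniqueness, $b$ and $b'$ are $G$-invariant.
\end{proof}

\subsection{Tools from measure theory}

Let $S$ be the unit sphere in $\mathbb{R}^n$ and let $d=n-1$. Integrals over $S$ are taken with respect to surface measure, and $\nabla$ is the gradient on $S$. The first tool is the area formula \cite[Section 3.2]{Fed}, combined with Hadamard's inequality for the Jacobian.

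\begin{theorem}[\textbf{Area Inequality}]\label{area}
Let $U\subset S$ be open, let $D$ be a relatively closed subset of $U$, and let $\Psi=(\Psi_1,\dots,\Psi_d):U\to\mathbb{R}^d$ be smooth. For every nonnegative Borel function $f$ on $\mathbb{R}^d$,
\[ \int_{\Psi(D)}f(y)\,dy\le\int_Df(\Psi(x))\prod_{i=1}^d|\nabla\Psi_i(x)|\,dx. \]
\end{theorem}

The second is the finite Vitali covering lemma.

\begin{lemma}[{\cite[Lemma 7.3]{Rud}}]\label{vitali}
Every finite family of open balls in $\mathbb{R}^n$ has a subfamily of disjoint balls which, after their radii are tripled, cover the union of the whole family.
\end{lemma}

\begin{lemma}\label{ellipsoid}
If $T$ is an invertible linear map of $\mathbb{R}^n$, then
\[ \int_S|Tx|^{-n}\,dx=\frac{\vol(S)}{|\det T|}. \]
\end{lemma}

\begin{proof}
In polar coordinates, the left side is $n$ times the volume of the ellipsoid $\{x:|Tx|\le1\}$. The unit ball has volume $\vol(S)/n$.
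\end{proof}

\subsection{Basic results about $R_F(\Det_n)$}

Expansion along a row gives
\begin{equation}\label{laplace}
R_F(\Det_n)\le nR_F(\Det_{n-1})\le n!.
\end{equation}
We also use the inclusion--exclusion identity behind Ryser's formula \cite{Rys}. For any map $\sigma$ from $\{1,\dots,n\}$ to itself,
\begin{equation}\label{ryser}
\sum_{\mathrm{im}(\sigma)\subset J\subset\{1,\dots,n\}}(-1)^{n-|J|}=
\begin{cases}1&\text{if $\sigma$ is a permutation,}\\0&\text{otherwise.}\end{cases}
\end{equation}
In characteristic $2$ it shows that $\det X=\sum_J\prod_i\sum_{j\in J}x_{ij}$, so there the rank is at most $2^n$.

\section{Theorem on Signs}

In this section we show that an essential tensor gives a formula for the determinant, and that essential tensors can be obtained from triangulated spheres.

\begin{theorem}[\textbf{Theorem on Signs, first part}]\label{first}
Let $a\in I^{\otimes n}$ be essential. Then $\beta(a,a)\not\equiv0\pmod p$, and for every permutation $\sigma$,
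\[ \beta(a,a^\sigma)\equiv\sgn(\sigma)\beta(a,a)\pmod p. \]
\end{theorem}

Both assertions will follow from the next lemma.

\begin{lemma}\label{swap}
If $a,b\in I^{\otimes n}$ are $G$-invariant, then $\beta(a,b^\sigma)\equiv\sgn(\sigma)\beta(a,b)\pmod p$ for every permutation $\sigma$.
\end{lemma}

\begin{proof}
All the tensors $b^\sigma$ are $G$-invariant, so we may assume that $\sigma$ exchanges two adjacent factors. Define an equivariant map $h:P\otimes I\to P\otimes P$ by
\[ h(u\otimes v)=u\otimes v+v\otimes u-\varepsilon(u)\sum_{g\in G}v_g\,e_g\otimes e_g. \]
Applying $\varepsilon$ to either factor of the right side gives $\varepsilon(u)v-\varepsilon(u)v=0$. Thus $h$ takes values in $I\otimes I$.

Define $\theta:I\otimes I\to I\otimes I$ by $\theta(u\otimes v)=u_1h(e_1\otimes v)$, where the index $1$ is the identity of $G$. Then $g\theta g^{-1}(u\otimes v)=u_gh(e_g\otimes v)$. For $u,v\in I$ it follows that
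\[ \sum_{g\in G}g\theta g^{-1}(u\otimes v)=h(u\otimes v)=u\otimes v+v\otimes u. \]
Let $\theta$ act on the two factors exchanged by $\sigma$, and as the identity on the others. Since $a$, $b$ and $\beta$ are invariant,
\[ \beta(a,b)+\beta(a,b^\sigma)=\sum_{g\in G}\beta(a,g\theta g^{-1}b)=p\,\beta(a,\theta b).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
The congruence is a special case of Lemma \ref{swap}. For the first assertion, take $b$ and $b'$ from Lemma \ref{dual}. We apply Lemma \ref{swap} in $I^{\otimes 2n}$, to the tensors $a\otimes b'$ and $b\otimes a$ and to the permutation that exchanges the two halves. This gives
\[ \beta(a,a)\beta(b',b)\equiv\pm\beta(a,b)\beta(b',a)\not\equiv0\pmod p.\qedhere \]
\end{proof}

\begin{corollary}\label{rank}
(1) A tensor product of essential tensors is essential.\\
(2) If $a\in I^{\otimes n}$ is essential, then $R_F(\Det_n)\le2^nR(a)^2$.
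\end{corollary}

\begin{proof}
(1) If $a$ is such a product, then it is invariant, and $\beta(a,a)\not\equiv0\pmod p$ by Theorem \ref{first}. An equality $a=Nt$ would give $\beta(a,a)=p\,\beta(a,t)$.

(2) Write $a=\sum_{r=1}^{R(a)}u_{r,1}\otimes\cdots\otimes u_{r,n}$ and consider the polynomial
\[ \sum_{r,s=1}^{R(a)}\ \sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}\prod_{i=1}^n\Big(\sum_{j\in J}\beta(u_{r,i},u_{s,j})\,x_{ij}\Big). \]
By (\ref{ryser}), the coefficient of $x_{1\sigma(1)}\cdots x_{n\sigma(n)}$ is zero unless $\sigma$ is a permutation. For a permutation it is
\[ \sum_{r,s}\prod_{i=1}^n\beta(u_{r,i},u_{s,\sigma(i)})=\beta(a,a^\sigma). \]
By Theorem \ref{first}, over $F$ the polynomial is a nonzero multiple of $\det X$.
\end{proof}

For the second part we need some more notation. Let $n=2m\ge2$ and $d=n-1$. Choose integers $q_1,\dots,q_m$ not divisible by $p$, and let $G$ act on $\mathbb{C}^m=\mathbb{R}^n$ by
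\begin{equation}\label{action}
g\cdot(x_1,\dots,x_m)=(g^{q_1}x_1,\dots,g^{q_m}x_m).
\end{equation}
On the unit sphere $S$ this action is free and preserves orientation.

Take the regular $p$-gon with vertex set $G$ in each of the $m$ coordinate planes. The boundary of their convex hull is a simplicial complex, the join of $m$ cycles, and $G$ acts on it simplicially. Subdivide it barycentrically at least once and project it radially onto $S$. We call a triangulation obtained in this way \textbf{admissible}. Admissible triangulations can be made arbitrarily fine.

Each vertex of an admissible triangulation is the barycentre of a simplex of the preceding subdivision. We order the vertices of every simplex by the dimensions of those simplices. The group $G$ preserves these orders, and it fixes the fundamental cycle
\[ z=\sum_{s=[v_0,\dots,v_d]}o(s)\,[v_0,\dots,v_d],\qquad o(s)=\pm1. \]
A \textbf{labelling} is an equivariant map from the set of vertices to $\{e_g:g\in G\}$.

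\begin{theorem}[\textbf{Theorem on Signs, second part}]\label{second}
Let $\lambda_0,\dots,\lambda_d$ be labellings of an admissible triangulation of $S$. Then
\begin{equation}\label{tensor}
a=\sum_{s=[v_0,\dots,v_d]}o(s)\,\lambda_0(v_0)\otimes\bigotimes_{i=1}^d\big(\lambda_i(v_i)-\lambda_i(v_{i-1})\big)
\end{equation}
belongs to $I^{\otimes n}$ and is essential.
\end{theorem}

\begin{proof}
Let $K_d\to\cdots\to K_0\to K_{-1}=\Z$ be the augmented simplicial chain complex, with differential $\partial$. It is exact except in degree $d$, where the cycles are the multiples of $z$. For $-1\le j\le d$ put $M_j=I^{\otimes(d-j)}$. These groups are free abelian, so $K_\bullet\otimes M_j$ is also exact in degrees below $d$.

For $0\le j\le d$ define invariant chains $z_j\in K_j\otimes M_j$ and $y_j\in K_j\otimes P\otimes M_j$ by
\begin{align*}
z_j&=\sum_so(s)\,[v_0,\dots,v_j]\otimes\bigotimes_{i=j+1}^d\big(\lambda_i(v_i)-\lambda_i(v_{i-1})\big),\\
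y_j&=\sum_so(s)\,[v_0,\dots,v_j]\otimes\lambda_j(v_j)\otimes\bigotimes_{i=j+1}^d\big(\lambda_i(v_i)-\lambda_i(v_{i-1})\big),
\end{align*}
and put $z_{-1}=a$. Letting $\varepsilon$ act on the factor $P$, we have $\varepsilon y_j=z_j$. We claim that
\begin{equation}\label{boundary}
\partial z_j=0\quad\text{and}\quad\partial y_j=(-1)^jz_{j-1}\qquad(0\le j\le d).
\end{equation}
The first equality holds for $j=d$, because $z_d=z$. Assume it for some $j\ge1$. Let $\Lambda$ be the linear map that sends each simplex $[v_0,\dots,v_k]$ to $[v_0,\dots,v_k]\otimes\lambda_j(v_k)$, so that $y_j=\Lambda z_j$. Every facet of $[v_0,\dots,v_j]$ except one has $v_j$ as its last vertex. Therefore
\[ (\partial\Lambda-\Lambda\partial)[v_0,\dots,v_j]=(-1)^j[v_0,\dots,v_{j-1}]\otimes\big(\lambda_j(v_j)-\lambda_j(v_{j-1})\big). \]
This gives $\partial y_j=(-1)^jz_{j-1}$, and hence $\partial z_{j-1}=0$. Finally, $\partial y_0=a$ by the definition of the augmentation. So (\ref{boundary}) holds.

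The tensor $a$ is invariant. Applying $\varepsilon$ to its first factor gives $\partial z_0=0$, so $a\in I^{\otimes n}$.

Suppose that $a=Nt$ for some $t\in I^{\otimes n}$. Then $z_{-1}=\partial N([v]\otimes t)$ for any vertex $v$. Thus the following statement is true for $j=0$:
\begin{equation}\label{induction}
z_{j-1}=\partial w\quad\text{for some invariant }w\in K_j\otimes M_{j-1}=K_j\otimes I\otimes M_j.
\end{equation}
Assume (\ref{induction}) for some $j$ with $0\le j\le d$. By (\ref{boundary}), the chain $y=y_j-(-1)^jw$ is an invariant cycle in $K_j\otimes P\otimes M_j$, and $\varepsilon y=z_j$. Let $y'$ be its component in $K_j\otimes e_1\otimes M_j$. Then $y'$ is a cycle, and invariance gives $y=Ny'$. Hence $z_j=Nc$ for the cycle $c=\varepsilon y'\in K_j\otimes M_j$.

If $j<d$, then $c=\partial c'$ by exactness. So $z_j=\partial(Nc')$, which is (\ref{induction}) for $j+1$. By induction we reach $j=d$. There $c=kz$ for an integer $k$, and we get $z=Nc=pkz$. This contradiction shows that $a$ is essential.
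\end{proof}

\section{Application of Theorem on Signs to the rank of $\Det_n$}

We now choose the labellings so that the sum (\ref{tensor}) contains few different terms. In Sections 4.1--4.3 we assume that
\[ n=2m,\qquad d=n-1,\qquad p\le2^n. \]

\subsection{Choice of the action on the sphere}

For an action of the form (\ref{action}) and $x\in S$, put
\[ \delta(x)=\min_{g\ne1}|g\cdot x-x|. \]
This function is $G$-invariant, and it satisfies $0<\delta(x)\le2$ and $|\delta(x)-\delta(x')|\le2|x-x'|$.

\begin{lemma}\label{characters}
The integers $q_1,\dots,q_m$ can be chosen so that
\[ \int_S\delta(x)^{-d}\,dx\le2\cdot64^n\,\vol(S). \]
\end{lemma}

\begin{proof}
For $g\ne1$, the real linear map $x\mapsto g\cdot x-x$ has determinant $\Delta_g=\prod_{j=1}^m|g^{q_j}-1|^2$. We have
\[ \delta(x)^{-d}\le2\delta(x)^{-n}\le2\sum_{g\ne1}|g\cdot x-x|^{-n}. \]
By Lemma \ref{ellipsoid}, it is enough to arrange that $\sum_{g\ne1}\Delta_g^{-1}\le64^n$.

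Choose the $q_j$ independently and uniformly from $\{1,\dots,p-1\}$. For $1\le r\le p/2$ we have $|\zeta^r-1|=2\sin(\pi r/p)\ge4r/p$. Hence, for $g\ne1$, the expectation of $|g^{q_j}-1|^{-1/2}$ is at most
\[ \frac{2}{p-1}\sum_{r=1}^{(p-1)/2}\sqrt{\frac{p}{4r}}\le\sqrt{\frac{2p}{p-1}}\le2. \]
So for some choice $\sum_{g\ne1}\Delta_g^{-1/4}\le p2^m\le2^{3n/2}$. Raising this to the fourth power gives the required bound.
\end{proof}

We fix such an action.

\subsection{Random partitions of the sphere}

For $c,x\in S$ define
\[ \phi_c(x)=\max\Big\{0,\ 1-\frac{9|x-c|^2}{\delta(c)^2}\Big\},\qquad\rho_c(x)=\phi_c(x)^n. \]
The function $\rho_c$ is continuous, it is smooth where it is positive, and $\rho_{g\cdot c}(g\cdot x)=\rho_c(x)$. For a finite set $A\subset S$ we write
\[ A(x)=\{c\in A:\rho_c(x)>0\},\qquad\rho(x)=\sum_{c\in A}\rho_c(x). \]

\begin{lemma}\label{cover}
There is a finite $G$-stable set $A\subset S$ such that the following holds for all $x\in S$.\\
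(1) The set $A(x)$ is nonempty, and its elements lie in distinct $G$-orbits.\\
(2) $\sum_{c\in A(x)}|\nabla\rho_c(x)|\le1000\,n\,\rho(x)/\delta(x)$.
\end{lemma}

\begin{proof}
By compactness and Lemma \ref{vitali}, there is a finite set $A_0\subset S$ such that the open balls $B(c,\delta(c)/18)\subset\mathbb{R}^n$, $c\in A_0$, are disjoint, and the balls $B(c,\delta(c)/6)$ cover $S$. Let $A=G\cdot A_0$. For every $x$ some $c\in A$ satisfies $\phi_c(x)\ge3/4$, so $\rho(x)^{1/n}\ge3/4$.

If $c\in A(x)$, then $|x-c|<\delta(c)/3$. If also $g\cdot c\in A(x)$, then $|g\cdot c-c|<2\delta(c)/3$, which forces $g=1$. This proves (1).

For $c\in A(x)$ we have $|\delta(x)-\delta(c)|\le2\delta(c)/3$, and therefore
\[ \tfrac35\delta(x)\le\delta(c)\le3\delta(x). \]
So the disjoint balls with centres in $A_0\cap A(x)$ have radii at least $\delta(x)/30$, and they lie in $B(x,7\delta(x)/6)$. Comparing volumes, there are at most $35^n$ of them. Applying this to the points $g^{-1}\cdot x$ gives $|A(x)|\le p\,35^n\le70^n$. By H\"older's inequality,
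\[ \sum_{c\in A(x)}\phi_c(x)^{n-1}\le|A(x)|^{1/n}\rho(x)^{1-1/n}\le70\cdot\tfrac43\,\rho(x)\le100\,\rho(x). \]
Finally, for $c\in A(x)$ we have $|\nabla\phi_c(x)|\le18|x-c|/\delta(c)^2\le6/\delta(c)\le10/\delta(x)$. Since $\nabla\rho_c=n\phi_c^{n-1}\nabla\phi_c$, part (2) follows.
\end{proof}

Fix such a set $A$. For each $i\in\{1,\dots,d\}$ and each $G$-orbit in $A$, take a random variable with density $e^{-t}$ on $(0,\infty)$, all of them independent. Denote by $E_{i,c}$ the variable that belongs to $i$ and to the orbit of $c$. Define
\[ W_{i,c}=\Big\{x\in S:\ \frac{\rho_c(x)}{E_{i,c}}=\max_{b\in A}\frac{\rho_b(x)}{E_{i,b}}\Big\}. \]
For each $i$ these closed sets cover $S$, and $g\cdot W_{i,c}=W_{i,g\cdot c}$. If $x\in W_{i,c}$, then $c\in A(x)$.

\begin{definition}
A \textbf{crossing} is a sequence $((c_1,c_1'),\dots,(c_d,c_d'))$ of pairs of elements of $A$, with $c_i\ne c_i'$ for all $i$, such that
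\[ \bigcap_{i=1}^d\big(W_{i,c_i}\cap W_{i,c_i'}\big)\ne\emptyset. \]
\end{definition}

\begin{lemma}\label{crossings}
The expected number of crossings is at most $(2000\,n)^d\int_S\delta(x)^{-d}\,dx$.
\end{lemma}

\begin{proof}
Fix a sequence of pairs with $c_i\ne c_i'$. Let $U$ be the open set of all $x\in S$ such that $c_i,c_i'\in A(x)$ for every $i$. If $U$ is empty, the sequence is never a crossing. Otherwise $c_i$ and $c_i'$ lie in different orbits, by Lemma \ref{cover}(1).

Condition on all the variables except $E_{1,c_1'},\dots,E_{d,c_d'}$. Let $D$ be the set of all $x\in U$ such that
\[ \frac{\rho_b(x)}{E_{i,b}}\le\frac{\rho_{c_i}(x)}{E_{i,c_i}} \]
for every $i$ and every $b\in A$ outside the orbits of $c_i$ and $c_i'$. Define $\Psi:U\to(0,\infty)^d$ by
\[ \Psi_i(x)=E_{i,c_i}\frac{\rho_{c_i'}(x)}{\rho_{c_i}(x)}. \]
Both $D$ and $\Psi$ depend only on the conditioned variables. If the sequence is a crossing, then $(E_{1,c_1'},\dots,E_{d,c_d'})\in\Psi(D)$. By Theorem \ref{area}, the conditional probability of this event is at most
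\[ \int_D\prod_{i=1}^de^{-\Psi_i(x)}\,\Psi_i(x)\,\big|\nabla\log\rho_{c_i'}(x)-\nabla\log\rho_{c_i}(x)\big|\,dx. \]

We now average over the conditioned variables, for a fixed $x\in U$. The variables $E_{i,b}$ with $1\le i\le d$ and $b\in A(x)$ are independent, again by Lemma \ref{cover}(1). So the expectation of $\mathbf{1}_D(x)\prod_ie^{-\Psi_i(x)}\Psi_i(x)$ is a product over $i$. With $t=E_{i,c_i}$, and with all functions evaluated at $x$, the $i$-th factor is
\[ \int_0^\infty e^{-t}\cdot\frac{t\rho_{c_i'}}{\rho_{c_i}}\,e^{-t\rho_{c_i'}/\rho_{c_i}}\prod_{b\in A(x)\setminus\{c_i,c_i'\}}e^{-t\rho_b/\rho_{c_i}}\ dt=\frac{\rho_{c_i}\rho_{c_i'}}{\rho^2}. \]
Summing over all sequences, we see that the expected number of crossings is at most
\[ \int_S\Big(\sum_{c,c'\in A(x)}\frac{\rho_c\rho_{c'}}{\rho^2}\big|\nabla\log\rho_{c'}-\nabla\log\rho_c\big|\Big)^d\,dx. \]
By the triangle inequality the inner sum is at most $2\sum_{c\in A(x)}|\nabla\rho_c|/\rho$. By Lemma \ref{cover}(2), this is at most $2000\,n/\delta(x)$.
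\end{proof}

\subsection{Essential tensors of small rank for even $n\ge\log_2p$}

\begin{proposition}\label{small}
If $n$ is even and $p\le2^n$, then there is an essential tensor $a\in I^{\otimes n}$ with $R(a)^2\le(2^{41}n)^n$.
\end{proposition}

\begin{proof}
Fix positive values of the variables $E_{i,c}$ for which the number of crossings does not exceed its expectation.

If a sequence of pairs with $c_i\ne c_i'$ is not a crossing, then the complements of the $2d$ closed sets $W_{i,c_i}$, $W_{i,c_i'}$ form an open cover of $S$. Let $\eta>0$ be a common Lebesgue number of these finitely many covers. Then any such sequence for which some set of diameter less than $\eta$ meets all $2d$ sets must be a crossing.

Take an admissible triangulation whose simplices have diameter less than $\eta$. Since $G$ acts freely on the vertices, for each $i\in\{1,\dots,d\}$ there is an equivariant map $w_i$ from the vertices to $A$ with $v\in W_{i,w_i(v)}$ for all $v$. Since $G$ acts freely on $A$, there is an equivariant map $\kappa:A\to\{e_g:g\in G\}$. Put $\lambda_i=\kappa\circ w_i$, and let $\lambda_0$ be any labelling. By Theorem \ref{second}, the tensor $a$ given by (\ref{tensor}) is essential.

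Suppose that the simplex $[v_0,\dots,v_d]$ contributes a nonzero term to (\ref{tensor}). Then $w_i(v_{i-1})\ne w_i(v_i)$ for all $i$. By the choice of $\eta$, the pairs $(w_i(v_{i-1}),w_i(v_i))$ form a crossing. Up to sign, the term is determined by this crossing and by $\lambda_0(v_0)$.

Collect the terms that agree up to sign. Then apply the retraction $P\to I$, $e_g\mapsto e_g-e_1$, to the first factor, which does not change $a$. This shows that $R(a)$ is at most $p$ times the number of crossings.

We have $\vol(S)=n\pi^m/m!\le n(2\pi e/n)^{n/2}$. Lemmas \ref{characters} and \ref{crossings} now give
\[ R(a)\le2^n\cdot(2000\,n)^{n-1}\cdot2\cdot64^n\cdot n\Big(\frac{2\pi e}{n}\Big)^{n/2}\le\big(256000\sqrt{2\pi en}\big)^n. \]
It remains to note that $256000^2\cdot2\pi e<2^{41}$.
\end{proof}

\subsection{The rank of $\Det_n$ for all $n$ and $p$}

\begin{proof}[Proof of Theorem \ref{main}]
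The case $p=2$ was settled in Section 2.4, so let $p$ be odd. Let $l$ be the least even integer with $l\ge\log_2p$. Then $l\le3\log_2p$.

Suppose first that $n$ is even and $n\ge l$. Write $n=n_1+\dots+n_k$, where each $n_j$ is even and $l\le n_j<2l$. Take essential tensors $a_j\in I^{\otimes n_j}$ from Proposition \ref{small}. By Corollary \ref{rank}(1), the tensor $a_1\otimes\cdots\otimes a_k$ is essential, and its rank is at most $\prod_jR(a_j)$. By Corollary \ref{rank}(2),
\[ R_F(\Det_n)\le2^n\prod_{j=1}^k(2^{41}n_j)^{n_j}\le(2^{43}l)^n. \]
If $n<l$, the same bound holds because $n!\le l^n$. If $n>l$ is odd, then (\ref{laplace}) gives $R_F(\Det_n)\le n(2^{43}l)^{n-1}\le(2^{44}l)^n$. In every case $R_F(\Det_n)\le(2^{46}\log_2p)^n$.
\end{proof}

\subsection{Waring rank, Pfaffians and equations in characteristic zero}

Let $C$ be the constant from Theorem \ref{main}. The Waring rank of a form of degree $n$ is the least number of $n$-th powers of linear forms whose span contains it.

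\begin{corollary}
Let $F$ have characteristic $p>0$.\\
(1) If $p>n$, then the Waring rank of $\det X$ is at most $(2C\log_2p)^n$. In particular, it is at most $(2Ck\log_2n)^n$ when $n<p\le n^k$.\\
(2) If $p$ is odd, then the Pfaffian of a generic skew-symmetric $2n\times2n$ matrix $Y$ is a sum of at most $(4C\log_2p)^n$ products of $n$ linear forms.
\end{corollary}

\begin{proof}
(1) For $p>n$, a product of $n$ linear forms has Waring rank at most $2^{n-1}$, see \cite[Section 1.2]{HGJ}.

(2) In the expansion of $\mathrm{Pf}(Y)$, orient the edges of each perfect matching in all $2^n$ ways, and group the terms by the set $J$ of initial vertices. This gives
\[ 2^n\,\mathrm{Pf}(Y)=\sum_{|J|=n}\pm\det Y_{J,J^c}, \]
where $Y_{J,J^c}$ is the submatrix with rows in $J$ and columns outside $J$. There are at most $4^n$ sets $J$, and Theorem \ref{main} applies to each determinant.
\end{proof}

Theorem \ref{main} gives no upper bound over $\mathbb{C}$, but it restricts the equations that could prove a large lower bound there.

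\begin{corollary}
Let $B\ge2$ and let $r\ge(C\log_2B)^n$. Let $Q$ be a polynomial with integer coefficients on $(\mathbb{C}^n)^{\otimes n}$ that vanishes on all tensors of rank at most $r$. Then the value of $Q$ at the determinant tensor is divisible by every prime $p\le B$.
\end{corollary}

\begin{proof}
Over $\mathbb{F}_p$, the determinant tensor is a sum of at most $r$ decomposable tensors. Lifting their factors to $\Z^n$, we obtain an integer tensor $T$ of rank at most $r$ that is congruent to the determinant tensor modulo $p$. Since $Q(T)=0$, the assertion follows.
\end{proof}

\end{document}
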